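\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Divergence of subgroups of CAT(0) groups]{Divergence of subgroups of CAT(0) groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Brady and Tran: the divergence functions of finitely presented subgroups of $\CAT(0)$ groups include $r^\alpha$ for a dense set of $\alpha\in[2,\infty)$, and $r^q\log r$ for every integer $q\geq2$. The distortion estimates which produce the exponents are proved along the way.
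\end{abstract}

\maketitle

\section{Introduction}

The cost of walking around a ball of radius $r$ is linear in $r$ in the euclidean plane and exponential in the hyperbolic plane. Gersten \cite{Ger} turned this cost into a quasi-isometry invariant, the divergence, and found $\CAT(0)$ groups for which it is quadratic. Polynomials of every degree were later realized in $\CAT(0)$ groups by Macura \cite{Mac}, by Behrstock and Dru\c{t}u \cite{BD}, and by Dani and Thomas \cite{DT}.

Behrstock and Dru\c{t}u asked whether a $\CAT(0)$ group can have divergence which is neither polynomial nor exponential. Brady and Tran obtained such functions first for finitely presented groups \cite{BT1} and then for finitely presented subgroups of $\CAT(0)$ groups \cite[Theorem 5.7]{BT2}. This paper gives a new proof of the second result, with the same set of exponents.

\begin{mainthm}[Brady--Tran]
Each of the following functions is equivalent to the divergence of a finitely presented subgroup of a $\CAT(0)$ group: $r^\alpha$, for $\alpha$ in a dense subset of $[2,\infty)$, and $r^q\log r$, for every integer $q\geq2$.
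\end{mainthm}

We keep the guiding idea of \cite{BT1,BT2}. A distorted subgroup $F\leq H$ is used to make two walls which move apart at a rate $f(r)$ inverse to the distortion, and a tower of extensions multiplies this rate by powers of $r$. The resulting group has divergence $r^qf(r)$ (Theorem~\ref{thm:div}). We use different groups, and this shortens the argument in three places.

\smallskip\noindent\emph{The base group.} In \cite{BT2} the two walls lie in an amalgam of $H$ with a product of three free groups, and the shortcuts between them require palindromic words. We take the first factor and the diagonal copy of $F$ in $F\times H$. The distance from $(g,g)$ to the first factor is just the length of $g$ in $H$.

\smallskip\noindent\emph{The tower.} The lower bound in \cite{BT2} pushes a path down a tower of HNN extensions. The modified path may enter the forbidden ball, which leads to further surgery and a case analysis. We instead adjoin involutions, in a pattern adapted from the right-angled Coxeter groups of Dani and Thomas \cite{DT}. The walls of all levels then separate the final group, and a path is only ever cut into pieces. This style of induction on pairs of walls is due to Dani--Thomas and to Levcovitz \cite{Lev}.

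\smallskip\noindent\emph{The exponents.} In \cite{BT2} these come from the distortion theorem of Brady and Forester \cite[Corollary 9.14]{BF}, whose proof is a long analysis of corridors in van Kampen diagrams. We do not use that theorem. We modify their snowflake groups, which descend from those of \cite{BB}, so that their balancing property is witnessed by coordinate projections. With a length function adapted to the monodromy, the distortion bound becomes a short induction (Lemma~\ref{lem:power}). The monodromy itself, and the trick of making it inner in a $\CAT(0)$ overgroup, are taken from \cite{BF}.

\smallskip
Besides normal forms for amalgams and HNN extensions, the proof uses textbook facts about $\CAT(0)$ spaces \cite{BH} and the fact that $\Aut(F_2)$ is a $\CAT(0)$ group \cite{PRW}. We do not revisit the results of \cite{BT2} on contracting elements.

Section~\ref{sec:def} defines the groups $G_q$ and states the divergence theorem. Section~\ref{sec:prop} describes their retractions and walls, and Section~\ref{sec:div} computes their divergence. Section~\ref{sec:cat} supplies the pairs $F\leq H$ and the ambient $\CAT(0)$ groups.

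\section{Definitions and statement of the divergence theorem}\label{sec:def}

\begin{conv}
Generating sets are finite and symmetric. We write $e$ for the identity, $|g|_S$ for word length and $\ell(\gamma)$ for the length of a path or word. As in \cite{BT2}, $h\preceq h'$ means that there are $A,B>0$ with $h(r)\leq h'(Ar)+Br$ for all large $r$, and $h\sim h'$ means $h\preceq h'\preceq h$.
\end{conv}

\begin{defn}[Divergence \cite{Ger}]
Fix a Cayley graph of a group and $\rho\in(0,1]$, and give the complement of the open ball $B(e,\rho r)$ its length metric. Let $\delta_\rho(r)$ be the supremum of the finite distances, in this metric, between points of the sphere $S(e,r)$. The family $\{\delta_\rho\}$ is the \emph{divergence} of the group. It is \emph{equivalent} to a function $h$ if $\delta_\rho\sim h$ for all sufficiently small $\rho$.
\end{defn}

Throughout, $f\colon[0,\infty)\to[0,\infty)$ is non-decreasing, unbounded and subadditive, with $f(0)=0$. Hence $f(1)>0$, $f(2r)\leq 2f(r)$ and $f(r)\leq f(1)\lceil r\rceil$. The cases we need are $\log(1+r)$ and $r^\theta$ with $0<\theta\leq1$.

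\begin{defn}[Compression]\label{def:comp}
Let $F\leq H$ be groups with generating sets $R\subset T$. We say that $F$ has \emph{compression $f$} in $H$ if there is a constant $K$ such that
\begin{enumerate}
\item $f(|g|_R)\leq K|g|_T$ for all $g\in F$;
\item for each $r\geq1$ there is $g\in F$ with $r\leq|g|_R\leq Kr$ and $|g|_T\leq Kf(r)$.
\end{enumerate}
\end{defn}

The elements in (2) play the role of the certificates of \cite{BT2}.

\begin{defn}[The groups $G_q$]\label{def:G}
Let $F\leq H$ be groups and $q\geq2$ an integer. Let $\langle a_k\rangle$ and $\langle b_k\rangle$, for $1\leq k\leq q$, be groups of order two. Put
\begin{align*}
L_0&=F\times\bigl(H*\langle a_1\rangle*\dots*\langle a_q\rangle\bigr), & D_0&=\{(g,g)\mid g\in F\},\\
L_k&=L_{k-1}*_{D_{k-1}}\bigl(D_{k-1}\times\langle b_k\rangle\bigr), & D_k&=\langle a_k,b_k\rangle\leq L_k\qquad(1\leq k\leq q),
\end{align*}
and let $G_q=G_q(F,H)=L_q$.
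\end{defn}

\begin{thm}\label{thm:div}
Suppose that $F\leq H$ are finitely presented and that $F$ has compression $f$ in $H$. Then for each $q\geq2$ the group $G_q(F,H)$ is finitely presented, and its divergence is equivalent to $r^qf(r)$.
\end{thm}

We assume these hypotheses in the next two sections.

\section{Algebraic and geometric properties of $G_q$}\label{sec:prop}

Let $\Sigma=\{a_1,\dots,a_q,b_1,\dots,b_q\}$. Let $\Omega$ be the graph on $\Sigma$ in which $b_{k+1}$ is joined to $a_k$ and to $b_k$ for $1\leq k<q$. It is a forest; see Figure~\ref{fig}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=1.5,yscale=0.8]
\foreach \k in {1,2,3,4}{
\node[circle,fill,inner sep=1.3pt,label=below:{$b_{\k}$}] (b\k) at (\k,0) {};
\node[circle,fill,inner sep=1.3pt,label=above:{$a_{\k}$}] (a\k) at (\k,1) {};}
\draw (b1)--(b2)--(b3)--(b4) (a1)--(b2) (a2)--(b3) (a3)--(b4);
\end{tikzpicture}
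\caption{The graph $\Omega$ for $q=4$.}\label{fig}
\end{figure}

We work in the Cayley graph of $G_q$ for $S=(R\times\{e\})\cup(\{e\}\times T)\cup\Sigma$, and write $|g|=|g|_S$. A finite presentation of $G_q$ is obtained from one of $F\times H$ by adding the generators $\Sigma$ and the relators
\[
s^2,\qquad [s,s'],\qquad [a_k,(x,e)],\qquad [b_1,(x,e)(e,x)],
\]
where $s\in\Sigma$, $\{s,s'\}$ is an edge of $\Omega$, $1\leq k\leq q$ and $x\in R$.

Call $I\subset\Sigma$ \emph{independent} if it spans no edge of $\Omega$, and call a word in $I$ \emph{reduced} if consecutive letters differ.

\begin{lem}\label{lem:ret}
Killing the remaining generators defines retractions of $G_q$ onto $L_0$, onto $H*\langle b_2\rangle$, and onto the free product of the groups $\langle s\rangle$, $s\in I$, for any independent $I$. These maps do not increase word length. In particular, $L_0$ is isometrically embedded, and reduced words in $I$ are geodesic.
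\end{lem}

\begin{proof}
In each case every relator above is sent to the identity, and every generator is sent to itself or to $e$.
\end{proof}

\begin{defn}[Walls]
For $s\in\Sigma$ let $Z_s$ be the subgroup generated by $s$ and its neighbours in $\Omega$, together with $F\times\{e\}$ if $s$ is one of the $a_k$, and with $D_0$ if $s=b_1$. Note that $s$ is central in $Z_s$. An \emph{$s$-wall} is a coset $W=gZ_s$. An edge path \emph{crosses} $W$ each time it traverses an edge labelled $s$ with endpoints in $W$.
\end{defn}

\begin{lem}\label{lem:wall}
Let $W$ be an $s$-wall.
\begin{enumerate}
\item A closed edge path crosses $W$ an even number of times. Thus the parity of crossings divides the vertices into two \emph{sides} of $W$.
\item If $s'\in\Sigma$ is neither equal nor adjacent to $s$, then every $s'$-wall lies on one side of $W$.
\item A path labelled by a reduced word in an independent set crosses $W$ at most once.
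\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to check loops labelled by relators. A relator involving $s$ is $s^2$, or is a commutator of $s$ with a word in other letters which represents an element of $Z_s$. In both cases its two $s$-edges lie in the same $s$-wall.

(2) Any two vertices of an $s'$-wall are joined by a path with no $s$-edge.

(3) Two crossings would give a subword $sws$, with $w$ non-empty, which represents an element of $Z_s$. But the retraction associated to the independent set maps $Z_s$ to $\langle s\rangle$ and fixes the reduced word $sws$.
\end{proof}

\section{Divergence in $G_q$}\label{sec:div}

An edge path is \emph{$r$-avoidant} if it misses $B(e,r)$, that is, if all its vertices have length at least $r$. Its left translate by $p$ is then $(r-|p|)$-avoidant. Both bounds express the same fact: getting past the letter $b_k$ at radius $r$ costs about $r^{k-1}f(r)$. Implied constants are independent of the radius.

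\subsection{The upper bound}

We use a comb, as in \cite{BT1,BT2}. Fix an integer $r\geq1$ and put $r_k=2^{q+1-k}r$, so that $r_q=2r$. By Definition~\ref{def:comp}(2) there is $g\in F$ with
\[
r_1\leq|g|_R=O(r),\qquad |g|_T=O(f(r)).
\]
Let $u=(g,e)$, and let $z$ be a reduced word of length $r_1$ in $\{a_1,a_2\}$. Choose geodesics $[e,u]$ and $[e,z]$ in the two factors of $L_0$. They span a rectangle, whose other two sides form an $r_1$-avoidant path $\kappa$ of length $O(r)$ from $u$ through $uz$ to $z$.

For $s\in S$, an \emph{$s$-path} is an edge path from $u$ to an element which commutes with $s$.

\begin{lem}\label{lem:comb}
Let $p=s_1\cdots s_n$ with $s_i\in S$. Suppose that for each $i$ there is a $2n$-avoidant $s_i$-path of length at most $M$. Then an $n$-avoidant path of length at most $n(2M+1)$ joins $u$ to $pu$.
\end{lem}

\begin{proof}
Let $\sigma$ be the $s_i$-path and $v$ its endpoint. Then $\sigma$, the edge from $v$ to $vs_i=s_iv$, and the reverse of $s_i\sigma$ together join $u$ to $s_iu$. Translate this path by $s_1\cdots s_{i-1}$ and concatenate over $i$. Every vertex used is the translate, by a prefix of $p$, of a vertex of length at least $2n$.
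\end{proof}

\begin{lem}\label{lem:teeth}
For each $s\in S$ there is a $2r$-avoidant $s$-path of length $O(r^{q-1}f(r))$.
\end{lem}

\begin{proof}
For generators of the first factor of $L_0$ take $\kappa$, and for those of the second factor take the constant path. We show by induction that there is an $r_k$-avoidant $b_k$-path of length $O(r^{k-1}f(r))$.

For $k=1$, go from $(g,e)$ to $(g,g)$ inside $\{g\}\times H$ in $|g|_T$ steps. Given the $b_k$-path, where $k<q$, let $w$ be a reduced word of length $r_{k+1}=r_k/2$ in $\{a_k,b_k\}$. It commutes with $b_{k+1}$. Lemma~\ref{lem:comb} joins $u$ to $wu$ by an $r_{k+1}$-avoidant path of length $O(r^kf(r))$. Continue from $wu$ to $w$ along $w[e,u]$. This segment has length $O(r)$, and it is $r_{k+1}$-avoidant because the retraction onto $\langle a_k\rangle*\langle b_k\rangle$ sends all its vertices to $w$.
\end{proof}

\begin{prop}\label{prop:upper}
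For $t\geq2$, any two points of $S(e,t)$ are joined outside $B(e,t/3)$ by a path of length $O(t^qf(t))$.
\end{prop}

\begin{proof}
Take $r=\lfloor t\rfloor$, so that $r/2\geq t/3$. Moving a point of $S(e,t)$ towards $e$ by less than $1$ brings it to a vertex $p$ with $|p|=r$. It suffices to join each such $p$ to $u$ by an $r/2$-avoidant path of length $O(r^qf(r))$. Lemmas~\ref{lem:comb} and~\ref{lem:teeth} give such a path from $u$ to $pu$, so it remains to join $p$ to $pu$.

One of $p[e,u]$ and $p[e,z]$ is $r/2$-avoidant. Otherwise there are vertices $u'\in[e,u]$ and $z'\in[e,z]$ with $|pu'|,|pz'|<r/2$. Then $|u'|,|z'|>r/2$, whereas $|u'|+|z'|=d(pu',pz')<r$. If $p[e,u]$ is $r/2$-avoidant, use it. If not, use $p[e,z]$ followed by the reverse of $p\kappa$, which is $r$-avoidant. Either route has length $O(r)$.
\end{proof}

\subsection{The lower bound}

\begin{defn}[Corners]
A \emph{corner} is an independent set $\{s,s'\}$ with two elements. Its \emph{cost} $c_{s,s'}(r)$ is the infimum of the lengths of $r$-avoidant edge paths between $Z_s$ and $Z_{s'}$. For $1\leq k\leq q$, let $c_k(r)$ be the least cost of a corner containing some $b_j$ with $j\geq k$.
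\end{defn}

\begin{lem}[Cutting a path]\label{lem:cut}
Let $r\geq6$, and let $s_1\cdots s_n$ be a reduced word in an independent set $I$, with $n\geq r-1$. Put $p_i=s_1\cdots s_i$, and let $W_i$ be the $s_i$-wall $p_iZ_{s_i}$. Let $\gamma$ be an $r$-avoidant edge path from $v$ to $v'$. Suppose that every $W_i$ separates $v'$ from $e$, and that at least one of $W_1,W_2$ does not separate $v$ from $e$. Then
\[
\ell(\gamma)\geq r-2\qquad\text{and}\qquad \ell(\gamma)\geq(r/2-2)\min_{s\neq s'\in I}c_{s,s'}(r/2).
\]
\end{lem}

\begin{proof}
Call the side of $W_i$ containing $e$ the near side. Once $\gamma$ is on the near side of $W_i$, it must later cross $W_i$, and just after doing so it is at a vertex of $W_i$. For $i<n$, the vertex $p_i\in W_i$ is on the near side of $W_{i+1}$ by Lemma~\ref{lem:wall}(3), and hence so is all of $W_i$ by Lemma~\ref{lem:wall}(2). Starting from $i=1$ or $i=2$, we thus find successive crossings of $W_2,W_3,\dots,W_n$ along $\gamma$. This gives the first inequality.

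Between the chosen crossings of $W_i$ and $W_{i+1}$, the path runs from $p_iZ_{s_i}$ to $p_iZ_{s_{i+1}}$. For $2\leq i\leq r/2$ the translate of this piece by $p_i^{-1}$ is $r/2$-avoidant, so its length is at least $c_{s_i,s_{i+1}}(r/2)$. Now sum over these $i$.
\end{proof}

\begin{lem}\label{lem:rec}
Let $r\geq6$ and $j\geq2$. Every corner $\{s,b_j\}$ has cost at least $r-2$ and at least $(r/2-2)\,c_{j-1}(r/2)$.
\end{lem}

\begin{proof}
Let $I\subset\{a_{j-1},b_{j-1},b_{j+1}\}$ be the set of neighbours of $b_j$. It is independent, and any two of its elements include $b_{j-1}$ or $b_{j+1}$. So it suffices to verify the hypotheses of Lemma~\ref{lem:cut} for an $r$-avoidant path from $v\in Z_s$ to $v'\in Z_{b_j}$.

We have $v'=p_n$ or $v'=p_nb_j$ for a reduced word $p_n=s_1\cdots s_n$ in $I$, and $n\geq r-1$. By Lemma~\ref{lem:wall}(3), and since $b_j\notin I$, every $W_i$ separates $v'$ from $e$. The letter $s$ is not in $I$, and it is not adjacent to both $s_1$ and $s_2$, since $\Omega$ has no $4$-cycle. By Lemma~\ref{lem:wall}(2) the wall $Z_s$, which contains $e$ and $v$, lies on one side of $W_1$ or on one side of $W_2$.
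\end{proof}

\begin{lem}\label{lem:corner}
For $1\leq k\leq q$ there is $\epsilon_k>0$ with $c_k(r)\geq\epsilon_kr^{k-1}f(r)$ for all large $r$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:rec} gives $c_{k+1}(r)\geq(r/2-2)c_k(r/2)$, and $f(r/2)\geq f(r)/2$, so only the case $k=1$ needs proof. Corners containing some $b_j$ with $j\geq2$ cost at least $r-2$, and $f(r)=O(r)$. This leaves the corners $\{a_j,b_1\}$.

Let $\gamma$ be an $r$-avoidant path from $Z_{a_j}$ to $v\in Z_{b_1}$. Up to a factor $b_1$ we can write
\[
v=(g_0,g_0)\,b_2\,(g_1,g_1)\,b_2\cdots b_2\,(g_n,g_n),\qquad g_i\in F,\quad g_1,\dots,g_{n-1}\neq e .
\]
The retraction onto $H*\langle b_2\rangle$ maps $Z_{a_j}$ into $\langle b_2\rangle$. It maps $v$ to $g_0b_2g_1\cdots b_2g_n$, which has length $n+\sum|g_i|_T$ in the free product. Hence $n+\sum|g_i|_T\leq\ell(\gamma)+1$. On the other hand $r\leq|v|\leq1+n+2\sum|g_i|_R$. By subadditivity and Definition~\ref{def:comp}(1),
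\[
f(r)\leq(1+n)f(1)+2K\sum|g_i|_T\leq\bigl(f(1)+2K\bigr)\bigl(\ell(\gamma)+2\bigr).
\]
Since $f$ is unbounded, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
A finite presentation was given in Section~\ref{sec:prop}. Fix $\rho\leq1/3$. Proposition~\ref{prop:upper} gives $\delta_\rho(t)=O(t^qf(t))$, and shows that every pair of points of $S(e,t)$ counts in the supremum defining $\delta_\rho(t)$.

The line through $e$ labelled alternately by $a_q$ and $b_q$ is geodesic, so it meets $S(e,t)$ in two points. Take any path between them outside $B(e,r)$, where $r=\rho t$ is large. Extend its ends outwards along the line to vertices $v,v'$ and tighten it to an $r$-avoidant edge path $\gamma$. This adds at most $2$ to the length. The line crosses no wall twice, so Lemma~\ref{lem:cut} applies to the word read from $e$ to $v'$. Therefore
\[
\delta_\rho(t)+2\geq(r/2-2)\,c_q(r/2).
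\]
By Lemma~\ref{lem:corner}, for large $t$ the function $\delta_\rho(t)$ lies between two positive multiples of $t^qf(t)$. Rescaling $t$ absorbs these multiples, so $\delta_\rho(t)\sim t^qf(t)$.
\end{proof}

\section{Embeddings in $\CAT(0)$ groups}\label{sec:cat}

An action is \emph{geometric} if it is proper, cocompact and by isometries. We first construct pairs $F\leq H$ with the required compression, and then embed the groups $G_q(F,H)$.

\subsection{Building blocks}

Let $F_2=\langle x,y\rangle$ be free and let $\Lambda=\Aut(F_2)$. Piggott, Ruane and Walsh \cite{PRW} proved that $\Lambda$ acts geometrically on a complete $\CAT(0)$ space, which we call $X$. Identify $F_2$ with the inner automorphisms, and define commuting elements $\varphi,\tau\in\Lambda$ by
\[
\varphi\colon x\mapsto xyx,\ y\mapsto x,\qquad\qquad\tau\colon x\mapsto x^{-1},\ y\mapsto y^{-1}.
\]
Let $F=F_2\rtimes\langle\tau\rangle\leq\Lambda$, with generating set $R=\{x^{\pm1},y^{\pm1},\tau\}$. The inner automorphism $\Phi(g)=\varphi g\varphi^{-1}$ of $\Lambda$ restricts to $\varphi$ on $F_2$ and fixes $\tau$, so $\Phi(F)=F$. Since $x\tau$ is an involution, so is each
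\[
g_k=\Phi^k(x\tau)=\varphi^k(x)\tau .
\]
Put $\lambda=1+\sqrt2$.

\begin{lem}\label{lem:growth}
For $g\in F$ and $k\in\Z$ we have $|\Phi^k(g)|_R\leq\lambda^{|k|+1}|g|_R$. For $k\geq0$ we have $\lambda^k\leq|g_k|_R\leq2\lambda^{k+1}$.
\end{lem}

\begin{proof}
For $k\geq0$ let $l_k$ be the length of the positive word $\varphi^k(y)=\varphi^{k-1}(x)$. Then $l_0=l_1=1$ and $l_{k+1}=2l_k+l_{k-1}$. As $\lambda^2=2\lambda+1$, induction gives $\lambda^{k-1}\leq l_k\leq\lambda^k$. The inverse of $\varphi$ is $x\mapsto y$, $y\mapsto y^{-1}xy^{-1}$, so in the same way $\varphi^{-k}(x)=\varphi^{1-k}(y)$ has length at most $l_k$. This proves both upper bounds. Moving the letters $\tau$ of a word to its right end does not change the number of other letters, so $|g_k|_R\geq l_{k+1}\geq\lambda^k$.
\end{proof}

\begin{lem}\label{lem:log}
The group $H=\langle F,\varphi\rangle\leq\Lambda$ is finitely presented, and $F$ has compression $\log(1+r)$ in $H$.
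\end{lem}

\begin{proof}
On the abelianization of $F_2$, the group $F$ acts by $\pm1$ and $\varphi$ has the eigenvalue $\lambda$. Hence $H=F\rtimes\Z$. Take $T=R\cup\{\varphi^{\pm1}\}$. If $g\in F$ and $|g|_T=n$, then $g$ is a product of at most $n$ elements $\Phi^k(s)$ with $s\in R$ and $|k|\leq n$. So $|g|_R\leq n\lambda^{n+1}$, which gives condition (1) of Definition~\ref{def:comp}. For (2), take $g_k$ with $k\geq0$ least such that $\lambda^k\geq r$, and note that $|g_k|_T\leq2k+2$.
\end{proof}

For power functions, fix integers $m,n$ with $2\leq m\leq\lambda^n$, and define $\theta\in(0,1]$ by $\lambda^{n\theta}=m$. Let $E$ be the set of two-element subsets of $\{0,\dots,m\}$. For $0\leq i\leq m$, let $\iota_i\colon\Lambda\to\Lambda^E$ place $g$ in the $m$ coordinates containing $i$, and $e$ in the others. Put $\eta_0=\iota_0$ and $\eta_i=\iota_i\circ\Phi^n$ for $i\geq1$. The multiple HNN extension
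\begin{equation}\label{eq:H}
H=\bigl\langle F^E,t_1,\dots,t_m\bigm| t_i\,\eta_0(g)\,t_i^{-1}=\eta_i(g)\ \text{ for } g\in F,\ 1\leq i\leq m\bigr\rangle
\end{equation}
is finitely presented. We regard $F$ as a subgroup of $H$ by means of $\eta_0$. Let $T$ consist of the $t_i^{\pm1}$ and a generating set $T_0\supset\eta_0(R)$ of $F^E$.

\begin{lem}\label{lem:power}
The group $F$ has compression $r^\theta$ in the group $H$ of \eqref{eq:H}.
\end{lem}

\begin{proof}
\emph{Condition (2).} If $g$ is an involution, then $\iota_0(g)=\iota_1(g)\cdots\iota_m(g)$, because the right side has $g$ in each coordinate $\{0,i\}$ and $g^2$ in the others. Applying this to $g_{n(k+1)}=\Phi^n(g_{nk})$ gives
\[
\eta_0(g_{n(k+1)})=\prod_{i=1}^m t_i\,\eta_0(g_{nk})\,t_i^{-1}.
\]
So $|g_{n(k+1)}|_T\leq m(|g_{nk}|_T+2)$, and $|g_{nk}|_T=O(m^k)=O(\lambda^{nk\theta})$. Take $k\geq0$ least such that $\lambda^{nk}\geq r$, and apply Lemma~\ref{lem:growth}.

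\smallskip\noindent\emph{Condition (1).} For $g\in F$ put
\[
N(g)=\sup_{k\in\Z}\ m^{-|k|}\,|\Phi^{nk}(g)|_R^{\,\theta},
\]
which is finite by Lemma~\ref{lem:growth}. From the definition, and since $\theta\leq1$,
\[
|g|_R^{\,\theta}\leq N(g),\qquad N(gh)\leq N(g)+N(h),\qquad N(\Phi^{\pm n}(g))\leq mN(g).
\]
For $i\neq j$ let $\pi_{ij}\colon F^E\to F$ be projection to the coordinate $\{i,j\}$, followed by $\Phi^{-n}$ if $i\neq0$. Then $\pi_{ij}\eta_i$ is the identity, $\pi_{ij}\eta_j$ is the identity or $\Phi^{\pm n}$, and $\pi_{ij}\eta_l$ is trivial for all other $l$. Let $M$ be the maximum of $N(\pi_{ij}(s))$ over $i\neq j$ and $s\in T_0$. Condition (1) follows from the case $i=0$ of this claim:
\begin{center}
\emph{if a word $w$ in $T$ represents $\eta_i(g)$, where $g\in F$, then $N(g)\leq M\ell(w)$.}
\end{center}

We argue by induction on $\ell(w)$. The word $w$ traces a closed path in the Bass--Serre tree of \eqref{eq:H}. Cutting at each return to the base vertex writes $w$ as a concatenation of letters of $T_0$ and blocks of two kinds:
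\begin{itemize}
\item $t_jw't_j^{-1}$, where $w'$ represents some $\eta_0(h)$, so that the block represents $\eta_j(h)$;
\item $t_j^{-1}w't_j$, where $w'$ represents some $\eta_j(h)$, so that the block represents $\eta_0(h)$.
\end{itemize}
Say that these blocks have type $j$ and type $0$ respectively. In both cases $N(h)\leq M\ell(w')$ by induction. Let $\ell_j$ be the total length of the blocks of type $j$, and let $\ell_*$ be the number of letters outside the blocks. Among the $m$ indices $j\neq i$, choose one with $\ell_j$ least, so that $m\ell_j\leq\sum_{l\neq i}\ell_l$. Applying $\pi_{ij}$ to the factors of $w$ gives
\[
N(g)\leq M(\ell_*+\ell_i+m\ell_j)\leq M\ell(w).\qedhere
\]
\end{proof}

\subsection{The ambient $\CAT(0)$ groups}

The ambient groups are obtained by repeating our constructions with $\Lambda$ in place of $F$. We use the equivariant gluing theorem.

\begin{prop}[{\cite[II.11.18 and II.11.21]{BH}}]\label{prop:glue}
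Let $\Gamma$ be an amalgam or an HNN extension whose vertex and edge groups act geometrically on complete $\CAT(0)$ spaces. Suppose that for each of the two edge monomorphisms there is an equivariant isometric embedding of the edge space in the corresponding vertex space. Then $\Gamma$ acts geometrically on a complete $\CAT(0)$ space, the associated tree of spaces, in which the vertex spaces embed isometrically and equivariantly.
\end{prop}

\begin{lem}\label{lem:C}
Let $H$ be as in Lemma~\ref{lem:log} or Lemma~\ref{lem:power}. There are a group $C$, embeddings of $H$ and $\Lambda$ in $C$ which agree on $F$, and a geometric action of $C$ on a complete $\CAT(0)$ space $Y$ in which $X$ embeds isometrically and $\Lambda$-equivariantly.
\end{lem}

\begin{proof}
In the first case take $C=\Lambda$ and $Y=X$. In the second, define $C$ by \eqref{eq:H} with $\Lambda$ in place of $F$, and embed $\Lambda$ by $\eta_0$. Since $F^E\cap\eta_i(\Lambda)=\eta_i(F)$ for all $i$, reduced HNN words for $H$ remain reduced for $C$. So $H\leq C$ by Britton's lemma.

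The group $\Lambda^E$ acts geometrically on $X^E$. Fix $o\in X$, and let $\xi_i\colon X\to X^E$ place a point in the coordinates containing $i$, and $o$ in the others. This map is $\iota_i$-equivariant and multiplies distances by $\sqrt m$. Rescale $X^E$ so that all the $\xi_i$ are isometric embeddings. Now $\xi_0$ is $\eta_0$-equivariant, and $p\mapsto\xi_i(\varphi^np)$ is $\eta_i$-equivariant for $i\geq1$. Apply Proposition~\ref{prop:glue} once for each stable letter.
\end{proof}

\begin{prop}\label{prop:embed}
The group $B_q=G_q(\Lambda,C)$ is $\CAT(0)$ and contains $G_q(F,H)$.
\end{prop}

\begin{proof}
Write $\hat L_k$ and $\hat D_k$ for the groups of Definition~\ref{def:G} associated to $\Lambda\leq C$.

\smallskip\noindent\emph{The inclusion.} Clearly $L_0\leq\hat L_0$, and $L_0\cap\hat D_0=D_0$ by inspection of the first coordinate. Suppose that $L_{k-1}\leq\hat L_{k-1}$ and $L_{k-1}\cap\hat D_{k-1}=D_{k-1}$. Then reduced words for the amalgam $L_k$ remain reduced for $\hat L_k$, so $L_k\leq\hat L_k$. Also $\hat D_k=\langle a_k,b_k\rangle=D_k$, and the induction continues.

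\smallskip\noindent\emph{The action.} We show by induction that $\hat L_k$ acts geometrically on a complete $\CAT(0)$ space, and that $\hat D_k$ acts cocompactly on a closed convex subset $A_k$. Proposition~\ref{prop:glue}, with trivial edge groups, gives a space $Y'\supset Y$ for $C*\langle a_1\rangle*\dots*\langle a_q\rangle$. Then $\hat L_0$ acts geometrically on $X\times Y'$, and we take $A_0$ to be the diagonal of $X\times X$.

For $k\geq1$, let $\hat D_{k-1}\times\langle b_k\rangle$ act on $A_{k-1}\times[-1,1]$, with $b_k$ reflecting the interval. Proposition~\ref{prop:glue} gives a space for $\hat L_k$. The element $a_kb_k$ has infinite order by Lemma~\ref{lem:ret}. So it has an axis, and the union of its axes is a convex set of the form $U\times\R$ \cite[II.6.8 and II.6.10]{BH}. The involution $a_k$ conjugates $a_kb_k$ to its inverse, so it permutes the axes and acts isometrically on $U$. There it fixes the midpoint between any point and its image. The corresponding axis is $\hat D_k$-invariant, and we take it as $A_k$.
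\end{proof}

\subsection{Divergence of the subgroups}

\begin{thm}\label{thm:main}
Each of the following functions is equivalent to the divergence of a finitely presented subgroup of a $\CAT(0)$ group: $r^\alpha$, for $\alpha$ in a dense subset of $[2,\infty)$, and $r^q\log r$, for every integer $q\geq2$.
\end{thm}

\begin{proof}
Let $q\geq2$, and apply Theorem~\ref{thm:div} and Proposition~\ref{prop:embed} to $G_q(F,H)\leq B_q$. With $H$ as in Lemma~\ref{lem:log}, the divergence is equivalent to $r^q\log(1+r)\sim r^q\log r$. With $H$ as in Lemma~\ref{lem:power}, it is equivalent to $r^\alpha$, where
\[
\alpha=q+\frac{\log m}{n\log(1+\sqrt2)},\qquad 2\leq m\leq(1+\sqrt2)^n .
\]
For fixed $q$ and $n$ these numbers cut $[q,q+1]$ into intervals of length less than $1/n$. As $q$ and $n$ vary, they are therefore dense in $[2,\infty)$.
\end{proof}

\begin{rem}
The torsion can be removed. The map $\Lambda\to Q=\mathrm{GL}_2(\Z/3)$ has torsion-free kernel. In the case of Lemma~\ref{lem:power}, the induced map on $\Lambda^E$ extends to $C\to Q^E\rtimes\mathrm{Sym}\{0,\dots,m\}$, by sending $t_i$ to the image of $\iota_i(\varphi^n)$ times the transposition $(0\ i)$. Elements of finite order in amalgams and HNN extensions are conjugate into vertex groups. Hence this map has torsion-free kernel, and so does the natural map $B_q\to\Lambda\times C\times(\Z/2)^\Sigma$. Thus $B_q$ has a torsion-free subgroup of finite index. It is a $\CAT(0)$ group, and its intersection with $G_q$ is finitely presented and has the same divergence as $G_q$.
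\end{rem}

\end{document}
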